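\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\dual}{\hat T}
\newcommand{\del}{\overline\partial}
\newcommand{\ee}{\mathcal E}
\newcommand{\vv}{\mathcal V}
\newcommand{\oo}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{The Nahm correspondence for doubly-periodic instantons\\ via a Plancherel identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jardim's correspondence between doubly-periodic
$SU(2)$ instantons and singular solutions of Hitchin's equations on the dual
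torus.

Section 2 places both kinds of object in one setting, and sections 3 and 4
construct the two transforms. Section 5 shows that they are mutually inverse.
A single Plancherel identity, applied once in each direction, gives
injectivity and surjectivity. It requires no asymptotic expansion and no
index theorem.

The original statement needs two corrections on the Higgs side: the metric
must be constrained at the poles, and the residues need not be semi-simple.
The corrected theorem covers every instanton in the original one.
\end{abstract}

\section{Overview and results}

The ADHM construction \cite{ADHM} describes instantons on $\R^4$ by linear
algebra, and Nahm's variant \cite{N} describes monopoles by ordinary
differential equations. Both are instances of a duality, the \emph{Nahm
transform}. An anti-self-dual connection invariant under a closed group
$\Gamma$ of translations should correspond to one invariant under the
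annihilator of $\Gamma$. The following cases are the closest to ours.
\begin{itemize}
\item For $\Gamma=\mathbb Z^4$ both quotients are compact. The transform was
inverted by Braam \& van Baal \cite{BVB} and Schenk \cite{Sch}, using Green's
functions in the manner of Corrigan \& Goddard \cite{CG}, and by Donaldson \&
Kronheimer \cite{DK}, using a double complex.
\item For monopoles and periodic monopoles, the Green's function method was
combined with asymptotic analysis by Nakajima \cite{Nak} and by Cherkis \&
Kapustin \cite{CK}.
\item The case $\Gamma=\mathbb Z^2$ is the subject of Jardim's thesis
\cite{J}; see also \cite{J1,J2}. It adapts the double complex, and assumes
the behaviour of the transformed metric at the poles. Biquard \& Jardim
\cite{BJ} then determined the asymptotics of the instantons. Mochizuki
\cite{M} gave a complete proof, for all instantons of finite energy. It goes
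through precise asymptotics, an algebraic transform of filtered bundles, and
the uniqueness of Hermitian--Einstein metrics.
\end{itemize}
Our aim is a direct proof of the first main theorem of \cite{J}.

\subsection{Instantons and Higgs pairs}

Let $T=\R^2/\Lambda$. After a homothety of $\R^4$ we may suppose that $T$ has
area $1$. Put $\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$ and
$\dual=\R^2/\Lambda^*$, and let $L_\xi\to T$ be the trivial line bundle with
connection $d+i\xi\cdot dx$. The complex coordinates are $z=x_1+ix_2$ and
$w=x_3+ix_4$ on $T\times\C$, and $\zeta=\xi_1+i\xi_2$ on $\dual$. We write
$T_w=T\times\{w\}$.

\paragraph{Instantons.}
Following \cite{J}, an anti-self-dual $SU(2)$ connection on $E\to T\times\C$
is \emph{extensible} if $|F|=O(|w|^{-2})$ and the holomorphic bundle $E$
extends to a bundle $\ee\to T\times\PP$ with trivial determinant and
$\ee|_{T_\infty}=L_{\xi_0}\oplus L_{-\xi_0}$. Its \emph{asymptotic state} is
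$\xi_0$, and its \emph{instanton number} is $c_2(\ee)$.

\paragraph{Higgs pairs.}
Let $Z\subset\dual$ be finite, and let $\rho$ be the distance to $Z$. A
\emph{Higgs pair} on a hermitian bundle $V\to\dual\setminus Z$ consists of a
unitary connection $B$ and a field $\Phi=\frac12\phi\,d\zeta$ solving
Hitchin's equations \cite{H}:
\[
F_B+[\Phi,\Phi^*]=0,\qquad \del_B\Phi=0 .
\]
It has \emph{at most simple poles} if $\phi$ does so in some holomorphic
extension of $V$. It is \emph{admissible} if it has no direct summand which
is a flat line bundle on the whole of $\dual$ with constant Higgs field. This
says that no twist of the pair has a covariantly constant section, which is
the form in which admissibility is used in \cite[Ch.~4]{J}.

Let $\vv^1$ be the sheaf on $\dual$ of holomorphic sections $s$ of $V$ which
are square-integrable near $Z$. Let $\vv^0\subset\vv^1$ consist of those for
which $\nabla_Bs$, $\phi s$ and $\phi^*s$ are also square-integrable. The
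\emph{defect} at $p\in Z$ is
\[
n_p=\dim\vv^1_p/\vv^0_p .
\]
Lemma \ref{local} computes it from the residue and the parabolic weights. For
the pairs considered in \cite{J} it is the rank of the residue.

\subsection{The main results}

Fix $k\ge1$ and $\xi_0\in\dual$. Put $m=2$ if $2\xi_0=0$, and $m=1$ otherwise.

\begin{mthm}\label{main}
The Nahm transform is a bijection between the gauge equivalence classes of
\begin{itemize}
\item[\rm(I)] irreducible, extensible $SU(2)$ instantons on $T\times\C$ with
instanton number $k$ and asymptotic state $\xi_0$; and
\item[\rm(II)] admissible $U(k)$ Higgs pairs on $\dual\setminus\{\pm\xi_0\}$
with at most simple poles and with defect $m$ at each puncture.
\end{itemize}
For a pair in {\rm(II)}, $\vv^0$ is an extension of $V$ in which the poles are
at most simple and the residues have rank at most $m$.
\end{mthm}

The statement in \cite{J} has the same class (I). In place of the condition on
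the defect, it asks for semi-simple residues of rank at most $m$. Read
literally this is false, because it places no restriction on the metric at the
poles (see section \ref{remarks}). The missing hypotheses are imposed later,
in \cite[\S3.2 and Ch.~4]{J}. We call an admissible $U(k)$ pair
\emph{standard} if it satisfies all of them:
\begin{itemize}
\item it has an extension of degree $-2$ with at most simple poles at
$\pm\xi_0$ and semi-simple residues of rank at most $m$;
\item in a local frame of this extension diagonalising the residue, the metric
is comparable to a diagonal one, with lengths $1$ along the kernel of the
residue and $\rho^{1\pm\alpha}$ along its image.
\end{itemize}
We allow $0\le\alpha\le\frac12$, whereas \cite{J} has $\alpha<\frac12$. The
next result proves the correspondence for exactly these pairs, and shows that
they do not account for all of (I).

\begin{mthm}\label{second}
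{\rm(a)} The standard pairs are the pairs in {\rm(II)} whose residues are not
nilpotent. They correspond to the instantons in {\rm(I)} such that, for large
$w$, $E|_{T_w}=L_{\xi(w)}\oplus L_{-\xi(w)}$ with
$\xi(w)=\xi_0+\epsilon/w+o(1/w)$ and $\epsilon\ne0$.

{\rm(b)} If $2\xi_0\neq0$ and $k=2$, there is an instanton in {\rm(I)} whose
transform has no extension with at most simple poles and semi-simple residues.
\end{mthm}

\paragraph{What makes the proof short.}
The Green's function method meets two obstacles here: boundary terms at the
ends, and surjectivity. For the first, irreducibility bounds the Green's
operator between compact sets \emph{uniformly} in the dual variable, even as
that variable approaches a pole. Both $T\times\C$ and $\dual\setminus Z$ carry
logarithmic cut-off functions, so no boundary term survives. For the second,
we compare the Plancherel identities of the two directions. All that we need
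to know about the instanton at infinity is that it is within $O(1/|w|)$ of a
fixed flat connection on each torus $T_w$.

\paragraph{Sources.}
The correspondence itself is not new. In substance it is a special case of
\cite{M}, which allows nilpotent residues. Hayashi \& Tanizaki \cite{HT} have
noted that the argument of \cite{J1} omits vanishing residues. The inversion
kernel and identity (\ref{lapG}) come from the Green's function method
\cite{CG,BVB,Sch}. The flat limit is obtained as in \cite{BJ}. The two-term
complex of section \ref{holo}, and its extension over $w=\infty$, follow
\cite{J,M}. Lemma \ref{dolb} is a version of Zucker's lemma \cite{Z}; compare
\cite[\S5.1]{Mw} and \cite{Sz}. All of these are proved below. Our contribution
is the treatment of the two obstacles.

Beyond textbook elliptic theory and algebraic geometry, Main Theorem
\ref{main} uses one outside result. This is Simpson's description of a Higgs
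pair on a punctured disc (theorem \ref{simpson}), which takes the place of the
assumption on the metric in \cite{J}.

\section{Analytical preliminaries}\label{back}

\subsection{One setting for both sides}

Let $(\Gamma,\hat\Gamma)$ be $(\Lambda\times0,\ \Lambda^*\times\R^2)$ and let
$(M,\hat M)$ be $(T\times\C,\ \dual\setminus Z)$, or else reverse both pairs.
Thus $M=\Omega/\Gamma$ and $\hat M=\hat\Omega/\hat\Gamma$, with $\Omega$ and
$\hat\Omega$ open in $\R^4$. When treating both cases together we write
$x\in\Omega$ and $\xi\in\hat\Omega$. Measures are Euclidean, with counting
measure on lattices. Inner products are linear in the first variable.

An \emph{instanton over $M$} is a hermitian bundle $E\to M$ with a
$\Gamma$-invariant anti-self-dual unitary connection $\nabla$ on its pull-back
to $\Omega$. Over $\dual\setminus Z$ this is the same as a Higgs pair: the
operators $\nabla_3,\nabla_4$ act on sections over $M$ as endomorphisms, and
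$\phi=i(\nabla_3+i\nabla_4)$.

For $\xi\in\R^4$ put $\nabla^\xi_\mu=\nabla_\mu+i\xi_\mu$ and
$\Delta_\xi=-\sum_{\mu=1}^4(\nabla^\xi_\mu)^2$. We call $E$ \emph{admissible}
if, for every $\xi$, the only section over $M$ with $\nabla^\xi s=0$ is zero.
For Higgs pairs this is the earlier definition. Let $W$ be the Hilbert space
of sections over $M$ with $s,\nabla_1s,\dots,\nabla_4s\in L^2$.

Put $t=\log|w|$ on $T\times\C$, and $t=-\log\rho$ on $\dual\setminus Z$. Let
$\chi_n=\beta(t/n)$, where $\beta$ is smooth and decreases from $1$ on
$(-\infty,1]$ to $0$ on $[2,\infty)$. These functions have compact support and
increase to $1$. Since $t$ is harmonic on the ends,
\begin{equation}\label{cutoff}
\int|d\chi_n|^2+\int|\Delta\chi_n|=O(1/n).
\end{equation}

\begin{lem}\label{dense}
Smooth sections of compact support are dense in $W$.
\end{lem}
\begin{proof}
The bounded sections $s\min(1,N/|s|)$ tend to $s$ in $W$, by dominated
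convergence. If $s$ is bounded, then $\chi_ns\to s$ by (\ref{cutoff}). Now
mollify.
\end{proof}

\begin{lem}\label{poincare}
Let $E$ be admissible and $K\subset M$ compact. There is a constant $C_K$ such
that $\|s\|_{L^2(K)}\le C_K\|\nabla^\xi s\|_{L^2(M)}$ for all $s\in W$ and
\emph{all} $\xi\in\R^4$.
\end{lem}
\begin{proof}
Otherwise there are $s_n,\xi_n$ with $\|s_n\|_{L^2(K)}=1$ and
$\|\nabla^{\xi_n}s_n\|\to0$. Multiplying $s_n$ by a character, we can change
$\xi_n$ by any element of $\hat\Gamma$, and so make the sequence $\xi_n$
bounded. For $M=T\times\C$ this is because $\R^4/\hat\Gamma$ is compact. For
$M=\dual\setminus Z$, the last two components of $\xi_n$ are already bounded,
since $\nabla_3,\nabla_4$ are bounded on $K$. So we may suppose
$\xi_n\to\xi$.

Kato's inequality gives $\|d|s_n|\|\to0$. Since $M$ is connected, $s_n$ is
bounded in $L^2_{\rm loc}$, and hence so are its first derivatives. By
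Rellich's lemma a subsequence converges locally to some $s\neq0$ with
$\nabla^\xi s=0$. This contradicts admissibility.
\end{proof}

\subsection{The Dirac operator and the transform}

Let $S=\C^2$, $d_1=\nabla_1^\xi+i\nabla_2^\xi$ and
$d_2=\nabla_3^\xi+i\nabla_4^\xi$. The formula
\begin{equation}\label{dirac}
D_\xi=\sum_\mu\sigma_\mu\nabla^\xi_\mu=
\begin{pmatrix}d_1&d_2^*\\ d_2&-d_1^*\end{pmatrix}
\end{equation}
defines the Dirac operator on $E\otimes S$, together with an orthonormal basis
$\sigma_1=1,\sigma_2,\sigma_3,\sigma_4$ of the quaternions. The skew part of
$\sigma_\mu^*\sigma_\nu$ in $\mu,\nu$ is self-dual, and that of
$\sigma_\mu\sigma_\nu^*$ is anti-self-dual. Hence
\begin{equation}\label{weitz}
D_\xi^*D_\xi=\Delta_\xi,\qquad D_\xi D_\xi^*=\Delta_\xi+O(|F|).
\end{equation}
By lemma \ref{dense}, the first identity holds between $W\otimes S$ and its
dual.

We say that \emph{the transform is defined over $\hat M$} if for each
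$\xi\in\hat\Omega$ there is $c>0$ such that $\|\nabla^\xi s\|\ge c\|s\|$ on
$W$. Then $\Delta_\xi:W\to W^*$ has an inverse $G_\xi$, smooth in $\xi$, and
$P_\xi=1-D_\xi G_\xi D_\xi^*$ is the orthogonal projection onto
\[
\hat E_\xi=\{v\in L^2(M,E\otimes S):D_\xi^*v=0\}.
\]
As $P_\xi$ is smooth in the operator norm, $\dim\hat E_\xi$ is constant. With
$\partial_\mu=\partial/\partial\xi_\mu$, we have
\begin{equation}\label{derivs}
(\partial_\mu P)P=iDG\sigma_\mu^*P,\qquad
\partial_\mu G=2iG\nabla^\xi_\mu G .
\end{equation}
The connection $\hat\nabla_\mu=P\partial_\mu$ therefore has curvature
\begin{equation}\label{curv}
\hat F_{\mu\nu}=P[\partial_\mu P,\partial_\nu P]P
=P(\sigma_\mu\sigma_\nu^*-\sigma_\nu\sigma_\mu^*)GP,
\end{equation}
which is anti-self-dual.

The identifications
$e^{-i\gamma\cdot x}:\hat E_\xi\to\hat E_{\xi+\gamma}$, for
$\gamma\in\hat\Gamma$, preserve the connection. So if $\hat E$ has finite
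rank, it is an instanton over $\hat M$. This is the \emph{Nahm transform} of
$E$, and its gauge class depends only on that of $E$. Smooth invariant frames
are supplied by the sections $P_\xi f_\xi$, where $f$ is a test section on
$\Omega$ and
\[
f_\xi(x)=\int_\Gamma e^{-i\xi\cdot(x+\gamma)}f(x+\gamma)\,d\gamma .
\]
The sections $f_\xi$ are uniformly bounded and supported in a fixed compact
subset of $M$. Since $T$ has area $1$, on either side
\begin{equation}\label{fourier}
(\nabla_\mu f)_\xi=\nabla_\mu^\xi f_\xi,\qquad
\partial_\mu f_\xi=-i(x_\mu f)_\xi,\qquad
\int_{\hat M}\|f_\xi\|^2d\xi=4\pi^2\|f\|^2_{L^2(\Omega)} .
\end{equation}

\section{From instantons to Higgs pairs}

\begin{prop}\label{forward}
Let $E$ be an admissible instanton over $T\times\C$ with $|F|=O(|w|^{-2})$.
Then $E|_{T_w}$ has a flat limit $\bigoplus_jL_{-p_j}$ as $w\to\infty$. For
$Z=\{p_j\}$, the transform is defined over $\dual\setminus Z$ and has finite
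rank, and its Higgs field satisfies $|\phi|\le C/\rho$.
\end{prop}
\begin{proof}
Identify the bundles $E|_{T_w}$ along a path in $\C$ by parallel transport.
The derivative of the restricted connection with respect to arc length is a
component of $F$. Join $w$ to $+\infty$ by a circular arc followed by the
positive real axis. Along this path the connection changes by at most $C/|w|$,
and it converges uniformly to a limit independent of $w$. The limit has
trivial holonomy around contractible loops, because $F\to0$. So a $C^1$ gauge
transformation identifies it with some $\bigoplus L_{-p_j}$.

For the limit connection, Fourier series give
$\|\nabla^\xi s\|\ge\rho\|s\|$ on $T$, where $\rho=\rho(\xi)$. Hence, with
$R=2C/\rho$,
\begin{equation}\label{outside}
\frac{\rho^2}4\int_{|w|\ge R}|s|^2\le\|\nabla^\xi s\|^2\qquad(s\in W).
\end{equation}
Together with lemma \ref{poincare}, this shows that the transform is defined.

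Let $v\in\hat E_\xi$, and put $h=\max(0,\min(|w|,2N-|w|))$. Integration by
parts and (\ref{weitz}) give
\[
\|\nabla^\xi(hv)\|^2\le\int\big(|dh|^2+C|F|h^2\big)|v|^2\le C\|v\|^2,
\]
uniformly in $N$ and $\xi$. Apply (\ref{outside}) to $hv$, let $N\to\infty$,
and add the region $|w|\le R$. We obtain
\[
\|wv\|\le C\rho^{-1}\|v\| .
\]
With interior elliptic estimates, this makes the unit ball of $\hat E_\xi$
compact, so the rank is finite. On invariant sections
$\partial_3+i\partial_4=-iw$. Thus $\phi=PwP$, and the same inequality bounds
$\phi$.
\end{proof}

\section{From Higgs pairs to instantons}

In this section $V$ is an admissible Higgs pair of rank $k$ over
$\dual\setminus Z$, and the eigenvalues of $\phi$ are $O(1/\rho)$. This holds
if the poles are at most simple, and lemma \ref{local} gives the converse. The
twisting parameter is now $x=(z,w)$. With $\del=\nabla_1+i\nabla_2$, we have
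\[
d_1=\del+iz,\qquad d_2=-i(\phi-w).
\]
Locally, $d_1$ is conjugate to $\del$ by a smooth function of modulus one.

\subsection{Near a puncture}

Centre $\zeta$ at $p\in Z$, so that $\rho=|\zeta|=e^{-t}$. We quote Simpson's
regularity theorem and norm estimate, written in a frame which lifts a Jordan
basis of the graded residue.

\begin{thm}[{\cite[\S\S2--7]{S}; see also \cite[\S8.1]{Mw}}]\label{simpson}
Consider a Higgs pair on a punctured disc for which the eigenvalues of
$\zeta\phi$ are bounded. On a smaller punctured disc there are a holomorphic
frame $e_1,\dots,e_k$, a constant matrix $J$ in Jordan form, and
$\delta\in(0,1]$, with the following properties.
\begin{itemize}
\item The metric is comparable to the diagonal one with
$|e_j|^2=\rho^{2\alpha_j}t^{\ell_j}$. On a Jordan block of size $d$, the weight
$\alpha_j\in[0,1)$ is constant, $\ell_j$ runs through $d-1,d-3,\dots,1-d$, and
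the nilpotent part of $J$ sends each vector to the next.
\item $|\zeta\phi-J|=O(\rho^\delta)$, and $\phi$ preserves the generalised
eigenspaces of $J$.
\end{itemize}
\end{thm}

Write $V=V'\oplus V''$, where $J$ is nilpotent on $V'$ and invertible on
$V''$. The nilpotent part of $J$ has norm $O(1/t)$. So $|\phi|\le C/\rho$ and,
for fixed $w$ and small $\rho$,
\begin{equation}\label{sizes}
|\phi|\le C/(\rho t)\ \text{ on }V',\qquad
|(\phi-w)^{-1}|\le C\rho\ \text{ on }V''.
\end{equation}

\begin{lem}\label{local}
A smooth section $s$ belongs to $W$ near $p$ if and only if $s/(\rho t)$,
$\del s$ and $\phi s$ are square-integrable there. The sheaves $\vv^0,\vv^1$
are locally free, with $\phi\vv^0\subset\vv^1$ and $\zeta\vv^1\subset\vv^0$.
Moreover,
\begin{equation}\label{defect}
n_p=k-\#\{\text{Jordan blocks of $J$ with eigenvalue $0$ and weight $0$}\}.
\end{equation}
In $\vv^0$, the field $\phi$ has at most a simple pole, with residue of rank at
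most $n_p$.
\end{lem}
\begin{proof}
For $s\in W$ supported near $p$, lemma \ref{dense} and the inequalities of
Hardy and Kato give $\|s/(\rho t)\|\le2\|\nabla s\|$. For the converse, apply
the identity $\|\nabla s\|^2=\|\del s\|^2+\|\phi s\|^2$ from (\ref{weitz}) to
$\chi_ns$, and use $|d\chi_n|\le C/(\rho t)$.

It follows from this and (\ref{sizes}) that $\vv^0=\zeta\vv^1$ on $V''$, and
that on $V'$ the sheaf $\vv^0$ is defined by $s/(\rho t)\in L^2$. Since the
model metric is diagonal and radial, both sheaves are generated by monomials
$\zeta^qe_j$. Such a monomial lies in $\vv^1$ exactly when
\[
q+\alpha_j>-1,\quad\text{or}\quad q+\alpha_j=-1\text{ and }\ell_j\le-2.
\]
For $e_j\in V'$, it lies in $\vv^0$ exactly when
\[
q+\alpha_j>0,\quad\text{or}\quad q+\alpha_j=0\text{ and }\ell_j\le0 .
\]
So $e_j$ contributes $0$ to the defect if $e_j\in V'$, $\alpha_j=0$ and
$\ell_j\in\{0,-1\}$, and contributes $1$ otherwise. This gives (\ref{defect})
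and $\zeta\vv^1\subset\vv^0$. The inclusion $\phi\vv^0\subset\vv^1$ holds by
definition. The residue therefore takes values in $\zeta\vv^1/\zeta\vv^0$,
which has dimension $n_p$.
\end{proof}

\begin{lem}\label{dolb}
Let $a,b$ be smooth square-integrable sections near $p$ with $d_1b=d_2a$. Then
$a=d_1s$ near $p$, for some smooth $s\in W$.
\end{lem}
\begin{proof}
After conjugating $d_1$ and rescaling $b$, we have $\del b=(\phi-w)a$. On $V''$
take $s=(\phi-w)^{-1}b$. On $V'$ it suffices to solve $\del s=a$ with
$s/(\rho t)\in L^2$.

Consider first a scalar equation $\del u=f$, with $f\in L^2(\omega)$ for a
weight $\omega=\rho^{2\alpha}t^\ell$, where $\alpha\in[0,1)$ and
$(\alpha,\ell)\ne(0,1)$. We claim that it has a solution with
$u/(\rho t)\in L^2(\omega)$. Put $\zeta=e^{-t+i\theta}$ and $g=\bar\zeta f$.
On the mode $e^{iq\theta}$ the equation is $u_q'+qu_q=-g_q$, or
\[
U'+\Big(q+\alpha-\frac{\ell}{2t}\Big)U=-\omega^{1/2}g_q,
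\qquad U=\omega^{1/2}u_q .
\]
If $q+\alpha\ne0$, the coefficient is bounded away from zero for $t\ge t_0$,
uniformly in $q$. Integrating from $t_0$ or from $\infty$, according to its
sign, gives $\|U\|\le C\|\omega^{1/2}g_q\|$ in $L^2(dt)$. If $q=\alpha=0$,
integrate from $t_0$ when $\ell<1$ and from $\infty$ when $\ell>1$. Hardy's
inequality then gives
$\int|u_0|^2t^{\ell-2}dt\le4(\ell-1)^{-2}\int|g_0|^2t^\ell dt$. This proves
the claim.

The claim deals with every component $a_j$ except those with
$(\alpha_j,\ell_j)=(0,1)$. For these, $Je_j=e_{j+1}$ and $\ell_{j+1}=-1$. Put
$Q=\zeta(\phi-w)-J=O(\rho^\delta)$. The hypothesis gives
\[
a_j=\del(\zeta b_{j+1})-(Qa)_{j+1}.
\]
Since $b_{j+1}\in L^2(t^{-1})$, we have $\zeta b_{j+1}/(\rho t)\in L^2(t)$, as
required. The remainder lies in $L^2(\rho^{-2\delta}t^{-1})\subset L^2(t^2)$,
so the claim applies to it with $\ell=2$.
\end{proof}

\subsection{Gauge-theoretical construction}

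\begin{prop}\label{decay}
The transform $\hat V$ is defined over $T\times\C$, and its curvature is
$O(|w|^{-2})$.
\end{prop}
\begin{proof}
Apply the Poincar\'e inequality on discs of small radius $2r$ to $|s|$. By
Kato's inequality and scaling,
\[
\|s\|^2\le C\Big(r^2\|\nabla^xs\|^2+\int_{\rho\ge r}|s|^2\Big),
\]
with $C$ independent of $r$ and $x$. For fixed $r$, this and lemma
\ref{poincare} show that the transform is defined. For large $w$ choose
$r=C'/|w|$ so that $|\phi|\le|w|/2$ where $\rho\ge r$. There
$|s|\le2|w|^{-1}|(\phi-w)s|$. Hence $\|s\|^2\le C|w|^{-2}\|\nabla^xs\|^2$, that
is, $\|G_x\|\le C|w|^{-2}$ on $L^2$. Now use (\ref{curv}).
\end{proof}

\subsection{Holomorphic description}\label{holo}

\begin{prop}\label{extension}
The bundle $\hat V$ has rank $\sum n_p$, and has a holomorphic extension to
$T\times\PP$ whose restriction to $T_\infty$ is
$\bigoplus_pL_{-p}^{\oplus n_p}$. If $\pi$ is the projection to the $w$-line
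and $\zeta\in\dual\setminus Z$, then
\begin{equation}\label{direct}
R\pi_*(\hat V\otimes L_\zeta)\simeq
\big[\,V_\zeta\otimes\oo_\C\xrightarrow{\ \phi(\zeta)-w\ }
V_\zeta\otimes\oo_\C\,\big]\qquad\text{in degrees }0,1.
\end{equation}
\end{prop}
\begin{proof}
Let $\mathbf P\to\dual\times T$ be the Poincar\'e bundle defined by the
operators $\del+iz$. Its restriction to $\{p\}\times T$ is $L_{-p}$. On
$\dual\times T\times\PP$, with $w=w_1/w_0$, consider the complex
\[
\vv^0\otimes\mathbf P\otimes\oo_{\PP}(-1)
\xrightarrow{\ w_0\phi-w_1\ }\vv^1\otimes\mathbf P .
\]
Let $\mathbb H^i_x$ be its hypercohomology along $\dual$ at $x\in T\times\PP$.
For finite $w$, it is the cohomology of
\[
C^\infty(\vv^0)\xrightarrow{\ (d_1,d_2)\ }C^\infty(\vv^0)\oplus
C^\infty(\vv^1)\xrightarrow{\ d_2a-d_1b\ }C^\infty(\vv^1).
\]
Here $C^\infty(\vv^0)\subset W$ and $C^\infty(\vv^1)\subset L^2$. In
particular $\mathbb H^0_x=0$, since $D_x$ is injective.

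By (\ref{dirac}) and (\ref{weitz}), $P_x$ identifies $\hat V_x$ with the space
of $L^2$ solutions of $d_2a=d_1b$, modulo $(d_1,d_2)W$. We claim that
$P_x:\mathbb H^1_x\to\hat V_x$ is an isomorphism. Given $(a,b)\in\hat V_x$,
lemma \ref{dolb} lets us make $a$ vanish near $Z$ without changing the class.
Then $d_1b=0$ near $Z$, so $b\in C^\infty(\vv^1)$. This proves surjectivity.
Suppose next that a smooth cocycle $(a,b)$ equals $(d_1s,d_2s)$ with $s\in W$.
Locally, solve $d_1s_0=a$ with $s_0\in C^\infty(\vv^0)$. Then $s-s_0$ is
locally in $W$ and is killed by $d_1$, so $s\in C^\infty(\vv^0)$. This proves
injectivity.

At $w=\infty$ the complex is an inclusion with cokernel
$\bigoplus\C_p^{n_p}$. So $\mathbb H^0=\mathbb H^2=0$ there, and
$\dim\mathbb H^1=\sum n_p$. By semicontinuity $\mathbb H^2_x=0$ for large $w$.
Both $\dim\hat V_x$ and the Euler characteristic are constant, so
$\mathbb H^2_x=0$ everywhere. Therefore $\mathbb H^1$ is a holomorphic bundle
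on $T\times\PP$, with the stated restriction to $T_\infty$.

Its local holomorphic sections are represented by cocycles $c(x)$ depending
holomorphically on $x$ (compare \cite[\S3.1]{DK}). We have
$P_xc=c-(d_1,d_2)s(x)$ with $s(x)\in W$ smooth in $x$. Since $d_1,d_2$ are
holomorphic in $x$, the antiholomorphic derivatives of $P_xc$ lie in
$(d_1,d_2)W\subset\ker P_x$. So the isomorphism with $\hat V$ is holomorphic.

Finally, the direct image of $\mathbf P\otimes L_\zeta$ along $T$ is the
skyscraper sheaf $\C_\zeta$ in degree one \cite{Mu}. Pushing our complex
forward along $T$ first gives (\ref{direct}).
\end{proof}

\begin{lem}\label{invariants}
Let $\ee$ be any extension of $\hat V$ such that $\ee|_{T_\infty}$ is a sum of
flat line bundles. The line bundles which occur are the $L_{-p}$ with $n_p>0$.
If $c_1(\ee)=0$, then $c_2(\ee)=\rk V$.
\end{lem}
\begin{proof}
The \emph{spectral curve}
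$\{(\zeta,w):H^0(T_w,\ee\otimes L_\zeta)\ne0\}\subset\dual\times\PP$ is
locally the zero set of a determinant, because the Euler characteristic on
$T_w$ is zero. It meets $w=\infty$ in a finite set, so it is the closure of its
part over $\C$. Hence it does not depend on the extension, and the first claim
follows from proposition \ref{extension}.

For $\zeta\notin Z$, the direct image of $\ee\otimes L_\zeta$ vanishes near
$\infty$. By (\ref{direct}), it is a torsion sheaf of length $\rk V$ in degree
one. Riemann--Roch gives $c_2(\ee)=-\chi(\ee\otimes L_\zeta)=\rk V$.
\end{proof}

\section{Inversion, and the proof of Main Theorem \ref{main}}

We return to the setting of section \ref{back}, on either side.

\begin{thm}\label{inversion}
Let $E$ be an admissible instanton over $M$ whose transform is defined over
$\hat M$ and has finite rank. Then $\hat E$ is admissible. If the transform
$\check E$ of $\hat E$ is defined over $M$ and has finite rank, then $\check E$
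is gauge equivalent to $E$.
\end{thm}

\subsection{The inversion kernel}

Define smooth sections of $\operatorname{Hom}(\hat E,E)\otimes S$ over
$\Omega\times\hat\Omega$ by
\[
\psi(x,\xi)v=v(x),\qquad\kappa(x,\xi)v=(G_\xi v)(x)\qquad(v\in\hat E_\xi).
\]
For any such section $u=(u_1,u_2)$, put
\[
u^\dagger=e^{-i\xi\cdot x}(-u_2^*,u_1^*)\in
\operatorname{Hom}(E,\hat E)\otimes S .
\]
This operation is antilinear, commutes with the $\sigma_\mu$, and satisfies
$u^{\dagger\dagger}=-u$. It turns $\nabla^\xi$ into $\nabla$, and $\hat\nabla$
into $\hat\nabla^x=\hat\nabla+ix$. The sections $\psi^\dagger$ and
$\kappa^\dagger$ are $\hat\Gamma$-invariant. The equivalence will be
\[
\eta_x=2\kappa^\dagger(x,\cdot):E_x\longrightarrow
C^\infty(\hat M,\hat E\otimes S).
\]
We mark the operators belonging to $\hat E$ with a hat, and write $D,\Delta$
for the untwisted operators in the variable $x$.

\begin{lem}\label{identities}
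The following identities hold pointwise:
\begin{gather}
\psi^\dagger=\Delta\kappa^\dagger,\qquad D^*\psi^\dagger=0,\qquad
\hat\nabla^x_\mu\psi^\dagger=
-i\sum_\nu\sigma_\nu\sigma_\mu^*\nabla_\nu\kappa^\dagger,\label{id1}\\
\hat D_x^*\kappa^\dagger=0,\qquad
\hat D_x(\sigma_\tau^*\psi^\dagger)=-4i\nabla_\tau\kappa^\dagger,\qquad
\hat\Delta_x\psi^\dagger=4\kappa^\dagger.\label{id2}
\end{gather}
\end{lem}
\begin{proof}
By definition $\psi=\Delta_\xi\kappa$ and $D_\xi^*\psi=0$. By (\ref{derivs}),
\[
\hat\nabla_\mu\psi=i\sum_\nu\sigma_\nu\sigma_\mu^*\nabla^\xi_\nu\kappa,\qquad
\hat\nabla_\mu\kappa=G_\xi\big(2i\nabla^\xi_\mu\kappa+\hat\nabla_\mu\psi\big).
\]
Applying $\dagger$ gives (\ref{id1}). Every quaternion $q$ satisfies
$\sum\sigma_\mu^*q\sigma_\mu^*=-2q^*$ and
$\sum\sigma_\mu q\sigma_\mu^*=2\tr q$. These give, respectively,
\[
\sum_\mu\sigma_\mu^*\hat\nabla_\mu\kappa=0,\qquad
\sum_\mu\sigma_\mu\sigma_\tau^*\hat\nabla_\mu\psi=4i\nabla^\xi_\tau\kappa .
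\]
Applying $\dagger$ gives the first two identities of (\ref{id2}).
Differentiating the first in $x_1$ gives
$\hat D_x^*\nabla_1\kappa^\dagger=i\kappa^\dagger$. For the third, apply
$\hat D_x^*$ to the second with $\tau=1$.
\end{proof}

\subsection{The Plancherel identity}

\begin{prop}\label{plancherel}
The map $\eta_x$ is an isometric embedding of $E_x$ into
$L^2(\hat M,\hat E\otimes S)$, and depends smoothly on $x$.
\end{prop}
\begin{proof}
The trace of $P$ over $S$ is
$\tr P=2+2\sum\nabla^\xi_\mu G\nabla^\xi_\mu$. By (\ref{derivs}),
$\partial_\mu^2G=-2G^2-8G\nabla^\xi_\mu G\nabla^\xi_\mu G$. Hence
\begin{equation}\label{lapG}
4G(\tr P)G=-\sum_\mu\partial_\mu^2G .
\end{equation}

For test sections $f,g$ of $E$ on $\Omega$, consider the function
$u_{f,g}(\xi)=\langle G_\xi f_\xi,g_\xi\rangle$ on $\hat M$. Lemma
\ref{poincare} gives
$\|\nabla^\xi G_\xi f_\xi\|^2=u_{f,f}\le
C_K\|\nabla^\xi G_\xi f_\xi\|\,\|f_\xi\|$, and therefore
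\[
|u_{f,g}(\xi)|\le C_K^2\|f_\xi\|\,\|g_\xi\|\qquad\text{for all }\xi .
\]
Here $K$ depends only on the supports. Thus $u_{f,g}$ \emph{is bounded and
integrable}, by (\ref{fourier}). The formula
$\langle\GG f,g\rangle=\int_{\hat M}u_{f,g}$ defines an operator
$\GG:L^2_{\rm comp}(\Omega)\to L^2_{\rm loc}(\Omega)$, and
$\Delta\GG=\GG\Delta=4\pi^2$ on test sections. A two-sided parametrix of an
elliptic operator is unique up to a smooth kernel. So the kernel of $\GG$ has
the usual four-dimensional singularity:
\begin{equation}\label{diag}
|x-y|^2\GG(x,y)\longrightarrow1\qquad\text{as }y\to x .
\end{equation}

Put $\eta f=\int_\Omega\eta_xf(x)\,dx$. Up to order and sign, its components
are $2PG(f_\xi,0)$ and $2PG(0,f_\xi)$. By (\ref{lapG}), (\ref{fourier}) and the
Leibniz rule, at each point of $\hat M$ we have
\begin{align*}
\langle\eta f,\eta g\rangle
&=-\sum_\mu\langle(\partial_\mu^2G)f_\xi,g_\xi\rangle\\
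&=\sum_\mu\big(u_{x_\mu^2f,g}-2u_{x_\mu f,x_\mu g}+u_{f,x_\mu^2g}\big)
-\sum_\mu\Big(\partial_\mu^2u_{f,g}
+2i\partial_\mu\big(u_{x_\mu f,g}-u_{f,x_\mu g}\big)\Big).
\end{align*}
Integrate against the cut-off $\chi_n$ of $\hat M$. All the functions $u$ lie
in $L^\infty\cap L^2$. So, by (\ref{cutoff}) and integration by parts, the
last sum contributes nothing in the limit. Taking $f=g$ first, we find that
$\|\eta f\|_{L^2}\le C\|f\|_{L^2}$ for $f$ supported in a given compact set.
For general $f,g$ we then get
\begin{equation}\label{gram}
\int_{\hat M}\langle\eta f,\eta g\rangle
=\iint|x-y|^2\langle\GG(x,y)f(y),g(x)\rangle\,dx\,dy .
\end{equation}

It remains to remove the test sections. For $h\in C^\infty_c(\hat M,\hat E)$,
the section $s_h(x)=\int_{\hat M}\langle\kappa^\dagger(x,\xi),h(\xi)\rangle
\,d\xi$ of $E^*\otimes S$ solves the elliptic equation $D^*\Delta s_h=0$, by
(\ref{id1}). By duality, its $L^2$ norm on a compact set is at most $C\|h\|$.
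Interior estimates then bound each derivative of $s_h$ pointwise by $C\|h\|$.
Hence all $x$-derivatives of $\eta_x$ lie in $L^2(\hat M)$, locally uniformly
in $x$, and $\eta$ is smooth with values in $L^2$. Now (\ref{gram}) says that
$\eta_x^*\eta_y=|x-y|^2\GG(x,y)$, and (\ref{diag}) gives $\eta_x^*\eta_x=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{inversion}]
\emph{Admissibility.} Let $s$ be a section of $\hat E$ over $\hat M$ with
$\hat\nabla^ys=0$. Its length is constant. For $e\in E_x$, the $S$-valued
function $u=\langle\eta_xe,s\rangle$ is therefore in $L^2(\hat M)$. By
(\ref{id2}),
\[
\sum_\mu\sigma_\mu^*\big(\partial_\mu+i(x-y)_\mu\big)u=0 .
\]
By (\ref{cutoff}) this equation also holds weakly across the punctures, if
there are any. The Fourier transform then shows that $u=0$ whenever
$x-y\notin\Gamma$. Hence $G_\xi s(\xi)$ vanishes at a dense set of points $x$,
and $s=0$.

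\emph{The map $\eta$ is parallel.} By proposition \ref{plancherel} and
(\ref{id2}), $\eta_x$ takes values in $\check E_x$. Since
$\eta_{x+\gamma}=e^{-i\xi\cdot\gamma}\eta_x$ for $\gamma\in\Gamma$, it is an
isometric bundle map $E\to\check E$ over $M$. By (\ref{id1}) and the smoothness
of $\eta$, both $\psi^\dagger(x,\cdot)$ and $\hat\nabla^x\psi^\dagger(x,\cdot)$
are square-integrable. So $\psi^\dagger(x,\cdot)$ takes values in
$\hat W\otimes S$, and the last two identities of (\ref{id2}) give
\begin{equation}\label{two}
\hat P_x\nabla_\tau\eta=0,\qquad\psi^\dagger=2\hat G_x\eta .
\end{equation}
The first says that $\eta$ intertwines the connections.

\emph{The map $\eta$ is onto.} Proposition \ref{plancherel} also applies to
$\hat E$. Let $\hat\kappa$ and $\hat\eta=2\hat\kappa^\dagger$ be the
corresponding kernels. The second identity of (\ref{two}) reads
$2\hat\kappa\circ\eta=\psi^\dagger$. Applying $\dagger$, we get
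\[
\eta_x^*\big((\hat\eta_\xi v)(x)\big)=-v(x)\qquad(v\in\hat E_\xi).
\]
But $\hat\eta_\xi v$ and $v$ have the same norm in $L^2(M)$, and $\eta_x$ is an
isometry. So $(\hat\eta_\xi v)(x)$ lies in $\eta_x(E_x)\otimes S$ for all $x$,
$\xi$ and $v$. If $h\in\check E_x$ is orthogonal to $\eta_x(E_x)$, it follows
that $\hat\kappa(\xi,x)h=0$ for all $\xi$. This says that $\hat G_xh=0$, so
$h=0$.
\end{proof}

\subsection{Matching the two classes}

An instanton of rank one on $T\times\C$ with decaying curvature is flat,
because the components of its curvature are harmonic functions. So in rank
two, admissible means irreducible. Also, a $U(2)$ gauge equivalence between
$SU(2)$ connections has constant determinant, and can be rescaled into
$SU(2)$.

\paragraph{From (I) to (II).}
Let $E$ be in (I). Its flat limit is an $SU(2)$ connection, so the set $Z$ of
proposition \ref{forward} has the form $\{\pm p\}$. The pair $V=\hat E$ is
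admissible by theorem \ref{inversion}. It has at most simple poles by
proposition \ref{forward} and lemma \ref{local}. Propositions \ref{decay} and
\ref{extension} allow us to apply the rest of theorem \ref{inversion}, which
gives $\hat V\simeq E$. In particular $\sum n_p=2$.

Apply lemma \ref{invariants} to the given extension $\ee$. It shows that
$\rk V=k$, and that the points of positive defect are $\pm\xi_0$. Hence
$Z=\{\pm\xi_0\}$ and the defects equal $m$.

\paragraph{From (II) to (I).}
Let $V$ be in (II). By propositions \ref{decay} and \ref{extension} and theorem
\ref{inversion}, $E=\hat V$ is an irreducible instanton of rank two with
$|F|=O(|w|^{-2})$. It has an extension $\ee$ with
$\ee|_{T_\infty}=L\oplus L^{-1}$, where $L\simeq L_{\xi_0}$. Thus
$\det\ee=\oo(dT_\infty)$ for some integer $d$, and we must arrange that $d=0$.

If $d$ is odd, replace $\ee$ by the sheaf of sections whose restriction to
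$T_\infty$ lies in $L$. This lowers $d$ by one. The new restriction to
$T_\infty$ is an extension of $L$ by $L^{-1}$. Its class is the component in
$H^1(T,L^{-2})$ of the Kodaira--Spencer class of the family $\ee|_{T_w}$ at
$\infty$, as one sees by conjugating the Dolbeault operator by
$\operatorname{diag}(1,1/w)$. If $2\xi_0\ne0$, this group vanishes. If
$2\xi_0=0$, the Kodaira--Spencer class is a constant $2\times2$ matrix, and we
choose the summand $L$ along an eigenvector. In both cases the new restriction
splits.

Now $d$ is even, and a twist by $\oo(-\frac d2T_\infty)$ makes it zero. The
line bundle $\det E$ is flat and holomorphically trivial, so its holonomy is
trivial. Thus $E$ is an extensible $SU(2)$ instanton with asymptotic state
$\xi_0$. Lemma \ref{invariants} gives $c_2(\ee)=k$, so $E$ is in (I).

By the first half of the proof, $\hat E$ is defined over
$\dual\setminus\{\pm\xi_0\}$ and has finite rank. Theorem \ref{inversion} gives
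$\hat E\simeq V$. So the two transforms are mutually inverse. The assertion
about residues is part of lemma \ref{local}, and Main Theorem \ref{main} is
proved. \hfill$\Box$

\section{Further remarks}\label{remarks}

\paragraph{Proof of Main Theorem \ref{second}(a).}
The trace of Hitchin's first equation says that $\det V$ is flat. So if an
extension $\vv$ has local frames in which the metric is comparable to a
diagonal one with lengths $\rho^{c_j}$, the Poincar\'e--Lelong formula gives
\begin{equation}\label{degree}
\deg\vv=-\sum_{p\in Z}\sum_jc_j .
\end{equation}

Let $V$ be standard. Its exponents sum to $2$ and are at most $\frac32$, so at
least two are non-zero. Hence each residue has rank exactly $m$, and $V''$
contributes $m$ to the defect. The summand $V'$ extends to a subbundle of $\vv$
whose fibre at the pole is the kernel of the residue. On this subbundle $\phi$
is holomorphic and the metric is bounded above and below. So $V'$ contributes
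nothing, and $V$ is in (II).

Conversely, let $V$ be in (II). By (\ref{defect}), the residues have at most
two non-zero eigenvalues in all. By the residue theorem for $\tr\phi$, either
there are none, or they are $\epsilon$ at $\xi_0$ and $-\epsilon$ at $-\xi_0$.
Suppose the latter. Then (\ref{defect}) forces every Jordan block in $V'$ to
have size one and weight zero. In the frames of theorem \ref{simpson}, the
residues are therefore semi-simple of rank $m$, and all $\ell_j$ vanish. By
(\ref{degree}), the weights of the two remaining frame vectors have integer
sum. Multiplying these vectors by powers of the local coordinate, we make
their exponents $1\pm\alpha$ with $0\le\alpha\le\frac12$. The resulting
extension has degree $-2$, so $V$ is standard.

Finally, $E|_{T_w}$ is semi-stable for large $w$, and so determines points
$\pm\xi(w)$ of the spectral curve with $\xi(w)\to\xi_0$. By (\ref{direct}),
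this curve is $\det(\phi(\zeta)-w)=0$ away from $\zeta=\pm\xi_0$. A non-zero
eigenvalue $\epsilon$ gives a branch $\xi(w)=\xi_0+\epsilon/w+o(1/w)$; then
$\xi(w)\neq-\xi(w)$, and $E|_{T_w}$ splits. If the residues are nilpotent, then
$w(\xi(w)-\xi_0)\to0$. \hfill$\Box$

\paragraph{Proof of Main Theorem \ref{second}(b).}
Let $f$ be an elliptic function with simple poles exactly at $\pm\xi_0$, and
consider
\[
\vv=\oo\oplus\oo,\qquad\phi=\begin{pmatrix}0&f\\1&0\end{pmatrix}.
\]
Since $f$ is not a square, no line subbundle is invariant. Simpson's existence
theorem \cite{S} states that a stable filtered Higgs bundle of degree zero with
simple poles has a metric solving Hitchin's equations and inducing the given
filtration. Apply it with all weights zero. The resulting pair is admissible,
and at each pole $J$ is a single nilpotent block. By (\ref{defect}) the pair is
in (II), so it is the transform of an instanton in (I).

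The eigenvalues $\pm\sqrt f$ are $o(1/\rho)$. So in any extension with at most
simple poles the residues are nilpotent. They cannot vanish, since the
eigenvalues are unbounded. \hfill$\Box$

\paragraph{Higher rank, and the need for a condition on the metric.}
The rank was used only in matching the two classes. Moreover, by lemma
\ref{dense}, adding points to $Z$ changes neither $W$ nor the transform. Our
argument therefore gives a bijection between admissible $U(n)$ instantons with
quadratic curvature decay and admissible pairs with at most simple poles and
$\sum n_p=n$, where pairs agreeing off a finite set are identified.

In particular, the condition on the defect in (II) cannot be weakened. For
example, take $2\xi_0\neq0$, $\Phi=0$, and a flat $U(k)$ connection whose
holonomies around $\pm\xi_0$ have no eigenvalue $1$. The residues vanish, so
the pair satisfies the literal statement in \cite{J}, but its transform has
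rank $2k$.

\end{document}
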